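# Associated Higgs and Z-boson production by an electron in a plane wave of arbitrary form: the complete tree amplitude and its high-energy limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The process $e\to e+Z+H$ is calculated in a plane-wave pulse of arbitrary shape, polarization and intensity, with all three tree diagrams included. An exact formula is obtained for the probability at leading order in the electron Yukawa coupling, and the remaining terms are bounded. The complete probability is shown to decrease at least as fast as $s^{-1}\ln^3 s$. The logarithmic growth previously reported for $e+\gamma\to e+Z+H$ is cancelled by the Yukawa diagrams. The double and single logarithms of the leading term are found at any intensity. They are exactly quadratic in the field, apart from one parity-odd functional of the pulse. In a constant crossed field the rate is reduced to a Mellin–Barnes integral, which shows that the known $\chi^2$ law gives way to $\chi^{2/3}\ln\chi$.

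## 1. Introduction

The Higgs mechanism relates the couplings of the Higgs boson to the masses of the particles that emit it. Since the discovery of the boson [1], all the parameters of its associated production with a $Z$ boson have been known:
$$v=(\sqrt2G_F)^{-1/2},\qquad g=\frac{2M_Z}{v},\qquad y=\frac mv\simeq2\cdot10^{-6},\qquad M=M_Z+M_H\simeq216\ {\rm GeV},$$
where $m$ is the electron mass. The standard channel at lepton colliders is $e^+e^-\to ZH$. Tree-level Higgs production in electron–photon collisions was studied in [2].

In an external field a single electron can emit the $ZH$ pair. Eminov, Zhukovskii and Levtchenko [3] calculated this process in a monochromatic circularly polarized wave and in a constant crossed field, keeping the diagram with a virtual $Z$ boson. They found a rate proportional to $\chi^2$ at large values of the dynamical parameter $\chi$. They also concluded that the photoproduction cross section grows logarithmically, and that it exceeds that of $e^+e^-\to ZH$ more than tenfold at TeV energies. The later work known to me on $ZH$ production in laser fields [4] concerns collisions of two leptons.

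Several of the methods used below were developed for other processes.

- Single-boson rates in a crossed field are classical results [5].
- Dinu [6] integrated the probability of photon emission in a pulse over the final momenta.
- Podszus and Di Piazza, and Ilderton [7], showed in QED that the high-energy and constant-field limits differ, and that the leading high-energy term is quadratic in the field. The former also found the logarithm of the effective mass in a subleading term.
- Cancellations for longitudinal gauge bosons are well known in vacuum [8]. I use the splitting of the polarization vector employed in [9].

The present paper treats the complete tree amplitude of $e\to e+Z+H$ with the wave taken into account exactly. Section 2 gives the probability in an arbitrary pulse, Eq. (7), and a bound on all the remaining terms, Eq. (15). Section 3 gives the crossed-field rate, Eq. (19). Section 4 derives the asymptotic laws (21) and (26) and compares them with the conclusions of [3].

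## 2. The process $e\to e+Z+H$ in a plane-wave pulse

Let the wave depend on the phase $\varphi=(nX)$, where $X$ is the space-time point and $n^2=0$. The third axis points against the direction of propagation. Let $\mathbf a(\varphi)$ be the transverse potential multiplied by the electron charge. It is an arbitrary smooth function vanishing outside a finite interval, called the pulse.

The momenta of the initial electron, the $Z$ boson and the Higgs boson are $p$, $k$ and $k_H$. Put
$$b=2(np),\qquad K=k+k_H,\qquad \tau=K^2 .$$
Integrals over $\varphi$ are defined with a smooth cutoff that is removed at the end. Outside the pulse the amplitudes oscillate with strictly positive frequencies, so integrations by parts leave no boundary terms.

### The amplitude

The $Z$ boson couples to the electron through $g\gamma^\mu\Gamma$, where
$$\Gamma=g_+P_R+g_-P_L,\qquad g_+=\sin^2\theta_W,\qquad g_-=g_+-\tfrac12 .$$
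Let $D$ be the Dirac operator in the wave, $S=D^{-1}$ the Volkov propagator, and $\langle O\rangle=\int d^4X\,\bar\psi'O\psi$ the matrix element between Volkov states. With $E_Z=e^{ikX}$, $E_H=e^{ik_HX}$ and $\hat\varepsilon=\gamma^\mu\varepsilon_\mu$, the three tree diagrams give, in the unitary gauge,
$$\mathcal M=\frac{g^2M_Z}{\tau-M_Z^2}\Big[\varepsilon_\mu-\frac{K_\mu(K\varepsilon)}{M_Z^2}\Big]J^\mu+gy\,\big\langle\hat\varepsilon\Gamma E_Z\,S\,E_H+E_H\,S\,\hat\varepsilon\Gamma E_Z\big\rangle .\tag{1}$$
Here $J^\mu=\langle\gamma^\mu\Gamma e^{iKX}\rangle$. Only the first term was kept in [3].

Put $\bar\Gamma=\Gamma-\gamma_5/2$, so that $\gamma^\mu\Gamma=\bar\Gamma\gamma^\mu$. Commuting $D$ with $\Gamma E_Z$ gives, in any external field,
$$\hat k\,\Gamma E_Z=\bar\Gamma E_ZD-D\,\Gamma E_Z-\tfrac12m\gamma_5E_Z .\tag{2}$$
The same identity for $K$ gives $(KJ)=-\tfrac12mJ_5$, where $J_5=\langle\gamma_5e^{iKX}\rangle$.

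Choose real polarization vectors $\varepsilon=\tilde\varepsilon+c\,k/M_Z$ with $(n\tilde\varepsilon)=0$. For the transverse states $c=0$. For the longitudinal state $c=1$ and $\tilde\varepsilon=-M_Zn/(nk)$. Let $e_\lambda=\tilde e_\lambda+\delta_{\lambda0}K/\sqrt\tau$ be the analogous basis for the momentum $K$. The square bracket in (1) is then
$$-\sum_\lambda(\varepsilon e_\lambda)e_\lambda-K\,(K\varepsilon)\,\frac{\tau-M_Z^2}{\tau M_Z^2}.$$

The last term contributes $gy(K\varepsilon)J_5/\tau$ to $\mathcal M$. For a longitudinal $Z$ boson this contains
$$gy\,\frac{\tau+M_Z^2-M_H^2}{2\tau M_Z}\,J_5,$$
whose coefficient does not decrease with $\tau$. By (2), the Yukawa diagrams with $\varepsilon\to k/M_Z$ equal
$$-\frac{gy}{2M_Z}J_5-y^2\langle\gamma_5E_ZSE_H+E_HS\gamma_5E_Z\rangle .$$
The nondecreasing term therefore cancels, and $\mathcal M=\mathcal M_1+\mathcal M_0+\mathcal M_2$ exactly, with
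$$\mathcal M_1=-\frac{g^2M_Z}{\tau-M_Z^2}\sum_\lambda(\varepsilon e_\lambda)(\tilde e_\lambda J),\qquad \mathcal M_0=gy\,\kappa J_5,\qquad \mathcal M_2=y\langle VE_ZSE_H+E_HSVE_Z\rangle ,\tag{3}$$
$$\kappa=\frac1\tau\Big[(K\tilde\varepsilon)+c\,\frac{M_Z^2-M_H^2}{2M_Z}\Big]+\frac{M_Z^2(\varepsilon e_0)}{\sqrt\tau\,(\tau-M_Z^2)},\qquad V=g\hat{\tilde\varepsilon}\,\Gamma-cy\gamma_5 .$$
Denote by $P$, $P_1$, $P_0$, $P_2$ the total probabilities calculated from $\mathcal M$, $\mathcal M_1$, $\mathcal M_0$, $\mathcal M_2$. The initial electron has light-front helicity $h=\pm$, and final spins are summed.

### The leading term

Consider the emission of a neutral system of momentum $K$, and put
$$x=\frac{(nK)}{(np)},\quad z=1-x,\quad \alpha=\frac{\tau}{xb},\quad\beta=\frac{x}{zb},\quad \mathbf q=\frac{\mathbf K_\perp}{x}-\mathbf p_\perp,\quad \mathbf u=\mathbf q+\mathbf a(\varphi).$$
For any transverse vector write $u_\pm=u_1\pm iu_2$. Integration over the three coordinates other than $\varphi$ leaves the amplitude $b^{-1}\int d\varphi\,\mathcal V e^{i\Psi}$, where
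$$\Psi'(\varphi)=\alpha+\beta(m^2+\mathbf u^2).\tag{4}$$
The phase-space element is $b\,dx\,\beta\,d^2q/16\pi^3$.

A Volkov spinor is the free light-front spinor of the classical kinetic momentum. The vertices $\mathcal V$ are therefore the standard ones [10]. Up to constant phases they are:

| vertex | $h\to h$ | $h\to-h$ |
|---|---|---|
| transverse, boson helicity $h$ | $\sqrt2\,g_hu_{-h}/\sqrt z$ | $\sqrt2\,m(g_h-zg_{-h})/\sqrt z$ |
| transverse, boson helicity $-h$ | $\sqrt2\,g_h\sqrt z\,u_h$ | $0$ |
| $\hat{\tilde e}_0\Gamma$ | $2g_h\sqrt{\tau z}/x$ | $0$ |
| $1$ | $m(1+z)/\sqrt z$ | $xu_h/\sqrt z$ |
| $\gamma_5$ | $mx/\sqrt z$ | $xu_h/\sqrt z$ |

The wave thus enters $P_1$ through three non-negative functions,
$$Q_j(\alpha,\beta)=\beta\int d^2q\,|B_j|^2,\qquad B_0=\int d\varphi\,e^{i\Psi},\qquad B_h=\int d\varphi\,u_{-h}e^{i\Psi}.\tag{5}$$

Integration over the two-body phase space of the pair gives
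$$\sum_\varepsilon\int d\Phi_2\,(\varepsilon e_\lambda)(\varepsilon e_{\lambda'})=\delta_{\lambda\lambda'}\frac{\sqrt\Delta}{8\pi\tau}\Big(1+\frac{\Delta}{12\tau M_Z^2}\Big),$$
where $\Delta=(\tau-M^2)[\tau-(M_Z-M_H)^2]$. Together with the measure $d\tau/2\pi$ and the propagator, this yields the spectral density
$$\rho(\tau)=\frac{g^2}{192\pi^2}\frac{f(\tau)}\tau,\qquad f(\tau)=\frac{\sqrt\Delta\,(\Delta+12\tau M_Z^2)}{\tau(\tau-M_Z^2)^2},\tag{6}$$
with $f=0$ for $\tau<M^2$. Note that $f=1+O(M^2/\tau)$. Summing the squared vertices, one obtains
$$P_1=\frac{g^2}{8\pi^3b}\int d\tau\,\rho(\tau)\int_0^1dx\left\{g_h^2\Big(\frac{Q_h}z+zQ_{-h}\Big)+\Big[\frac{m^2(g_h-zg_{-h})^2}{z}+2g_h^2\frac\alpha\beta\Big]Q_0\right\}.\tag{7}$$

The $\mathbf q$-integrals are Gaussian [6]. Let $\theta=\varphi-\varphi'$, let a bar denote the average between $\varphi'$ and $\varphi$, and put
$$\mu^2=m^2+\overline{\mathbf a^2}-\bar{\mathbf a}^2,\qquad\Theta=\theta(\alpha+\beta\mu^2),\qquad \Omega=(\mathbf a(\varphi)-\bar{\mathbf a})\times(\mathbf a(\varphi')-\bar{\mathbf a}),$$
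where $\mathbf u\times\mathbf u'=u_1u_2'-u_2u_1'$. With $\mathbf u'=\mathbf u(\varphi')$,
$$u_{-h}u_{-h}'^{\,*}=\tfrac12(\mathbf u^2+\mathbf u'^2)-\tfrac12[\mathbf a(\varphi)-\mathbf a(\varphi')]^2+ih\,\mathbf u\times\mathbf u' .$$
Eliminate $\mathbf u^2$ and $\mathbf u'^2$ by means of (4) and $\int\Psi'e^{i\Psi}d\varphi=0$. The Gaussian integration supplies the factor $i\pi e^{i\Theta}/(\theta+i0)$. After subtraction of the field-free value, which is zero,
$$Q_0=-\pi\iint\frac{d\varphi\,d\varphi'}\theta\big[\sin\Theta-\sin\theta(\alpha+\beta m^2)\big],$$
$$Q_h+\Big(m^2+\frac\alpha\beta\Big)Q_0=\pi\iint\frac{d\varphi\,d\varphi'}{\theta}\Big\{\tfrac12[\mathbf a(\varphi)-\mathbf a(\varphi')]^2\sin\Theta-h\,\Omega\cos\Theta\Big\}.\tag{8}$$
Equations (7) and (8) are exact in the wave. The replacements $\rho\to\delta(\tau)$, $gg_\pm\to e$, with an average over $h$, reproduce the photon emission probability of [6].

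### The remaining terms

In the estimates I set $m=1$, assume $m\le M_Z,M_H$ and $y\le1$, and take $b\ge2M^2$. Write $L=\ln(b/m^2)$. The sign $\lesssim$ denotes an inequality up to a constant. This constant may depend on the profile $\mathbf a/m$, on $g$, $g_\pm$, $M_H/M_Z$, and on an arbitrarily large exponent $N$. It does not depend on $b$, $m/M$ or $y$.

Put $\omega=\alpha+\beta(1+\mathbf q^2)$ and $\delta=\sqrt{\beta/\omega}\le1$. Then
$$\Psi'=\omega(1+\delta\,r),\qquad r=\delta\,(2\mathbf q\mathbf a+\mathbf a^2).$$
Since $\delta|\mathbf q|\le1$, the function $r$ and each of its derivatives are uniformly bounded, and they vanish outside the pulse. Also $\Psi'\gtrsim\omega$, because $1+(\mathbf q+\mathbf a)^2\gtrsim1+\mathbf q^2$. Repeated integration by parts therefore gives
$$\Big|\int t(\varphi)\,e^{i\Psi}d\varphi\Big|\lesssim(1+\omega)^{-N}\tag{9}$$
for any function $t$ with the same properties as $r$.

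The identity $\int\Psi'e^{i\Psi}d\varphi=0$ confines the integrals (5) to the pulse:
$$B_0=-\delta\int r\,e^{i\Psi}d\varphi,\qquad B_h=\int(a_{-h}-\delta\,r\,q_{-h})e^{i\Psi}d\varphi .\tag{10}$$
Now $\beta\,d^2q=\frac12d\omega\,d\vartheta$, where $\vartheta$ is the azimuth and $\omega\ge\omega_0=\alpha+\beta$. Hence
$$Q_\pm\lesssim(1+\omega_0)^{-N},\qquad Q_0\lesssim\beta\,(1+|\ln\omega_0|)(1+\omega_0)^{-N}.\tag{11}$$
These factors cut off the integral over $\tau$ at $b$ and the integral over $z$ at $1/b$. Thus (7) gives $P_1\lesssim L^2/b$.

To estimate $P_0$, let $x_Z=(nk)/(nK)$, and let $\mathbf k_\perp$ be the transverse momentum of the $Z$ boson relative to $K$. Then
$$\tau\ge(\mathbf k_\perp^2+M_Z^2)/x_Z,\qquad d\Phi_2=dx_Z\,d\vartheta/16\pi^2 .$$
The product $(K\tilde\varepsilon)$ is either a component of $\mathbf k_\perp/x_Z$ or $-M_Z/x_Z$, and $|(\varepsilon e_0)|\lesssim\sqrt\tau/M_Z$. So $\kappa^2\lesssim1/(x_Z\tau)$, and the spectral density associated with $\mathcal M_0$ satisfies $\rho_0\lesssim y^2\tau^{-1}\ln(\tau/M_Z^2)$. The last row of the table and (11) give
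$$P_0=\frac1{16\pi^3b}\int d\tau\,\rho_0\int_0^1dx\,\frac{x^2}{z}(Q_{-h}+Q_0)\lesssim\frac{y^2L^3}{b}.\tag{12}$$

In $\mathcal M_2$, number the bosons $j=1,2$ in order of emission along the electron line. Define $x_j,z_j,\omega_j,\delta_j,r_j,\Psi_j$ as above, each relative to its parent electron. The parents have $b_1=b$ and $b_2=z_1b$. Since $\mathbf q^2/z$, $1/z$ and $\tau z/x^2$ are each at most $b\omega/x$, and $1/z=\delta^2b\omega/x$, every entry of the table has the form
$$\mathcal V_j=(b_j\omega_j/x_j)^{1/2}\,[A_j+\delta_jd_j(\varphi)].$$
Here $A_j$ is a bounded constant and $d_j$ has the same properties as $r_j$.

The intermediate electron has a positive light-front momentum, so $S$ is the sum of a retarded part and an instantaneous part [10, 11]. For each ordering and each intermediate helicity, the retarded part contributes, apart from the factor $y$ and a phase,
$$\Big(\frac{\omega_1\omega_2}{x_1x_2b_1b_2}\Big)^{1/2}T,\qquad T=\iint_{\varphi_1<\varphi_2}F_2(\varphi_2)F_1(\varphi_1)\,d\varphi_1d\varphi_2,\qquad F_j=(A_j+\delta_jd_j)e^{i\Psi_j}.$$
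Write $F_j=U_j'+\delta_jt_je^{i\Psi_j}$, with $U_j=A_je^{i\Psi_j}/i\omega_j$ and $t_j=d_j-A_jr_j$. Integration by parts, together with $\int(\Psi_1'+\Psi_2')e^{i(\Psi_1+\Psi_2)}d\varphi=0$, gives
$$T=\int d\varphi\,e^{i(\Psi_1+\Psi_2)}\Big[\frac{A_1A_2(\delta_2r_2-\delta_1r_1)}{i(\omega_1+\omega_2)}+\frac{A_1\delta_2t_2}{i\omega_1}-\frac{A_2\delta_1t_1}{i\omega_2}\Big]$$
$$+\,\delta_1\delta_2\iint_{\varphi_1<\varphi_2}t_1(\varphi_1)t_2(\varphi_2)\,e^{i\Psi_1(\varphi_1)+i\Psi_2(\varphi_2)}d\varphi_1d\varphi_2 .$$
All the integrands now vanish outside the pulse. Apply (9) to the single integral, and to the double integral at fixed $\varphi_2-\varphi_1$. In both cases the derivative of the phase is $\gtrsim\omega_1+\omega_2$, so
$$|T|\lesssim\Big(\frac{\delta_1}{\omega_2}+\frac{\delta_2}{\omega_1}\Big)(1+\omega_1+\omega_2)^{-N}.\tag{13}$$
This estimate includes cascade emission through a real intermediate electron.

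The instantaneous part of $S$ is $\hat n/b_2$. Because $(n\tilde\varepsilon)=0$, its matrix element is independent of $\varphi$ and is $\lesssim\sqrt{z_2/z_1}$. Its contribution is therefore at most a constant times
$$\frac{1}{b\sqrt{z_1}}\Big|\int e^{i(\Psi_1+\Psi_2)}d\varphi\Big|\lesssim\frac1{b\sqrt{z_1}}\,\frac{\omega_1\delta_1+\omega_2\delta_2}{\omega_1+\omega_2}\,(1+\omega_1+\omega_2)^{-N}.$$
Since $\omega_1+\omega_2\ge2\sqrt{\omega_1\omega_2}$, this does not exceed the bound for the retarded part.

The three-body phase space is $\prod_jb_j\,dx_j\,d\omega_j\,d\vartheta_j/32\pi^3$, and $\omega_j\delta_j^2/x_j=1/(z_jb_j)$. Consequently
$$P_2\lesssim\frac{y^2}{b}\int\prod_{j=1,2}\frac{dx_j\,d\omega_j}{x_jz_j(1+\omega_j)^N}\,\Big(\frac1{\omega_1}+\frac1{\omega_2}\Big)\lesssim\frac{y^2L^3}b .\tag{14}$$
The last step uses $\omega_j\ge(1/x_j+x_j/z_j)/b\ge3/(4x_jz_jb)$. With this lower limit, the integral over one pair $(x_j,\omega_j)$ is $O(L)$ without the factor $1/\omega_j$ and $O(L^2)$ with it.

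Combining (12) and (14) by the triangle inequality and restoring $m$, one finds that in every pulse, of any intensity,
$$\big|\sqrt P-\sqrt{P_1}\big|\lesssim y\Big(\frac{m^2L^3}{b}\Big)^{1/2},\qquad P\lesssim\frac{m^2}{b}\,(L^2+y^2L^3).\tag{15}$$

## 3. The process in a constant crossed field

This section treats the leading term $\mathcal M_1$. For $\mathbf a=\mathbf a'\varphi$ with constant $\mathbf a'$, put
$$\varkappa=m^3\chi=\tfrac12|\mathbf a'|\,b .$$
Then $\Omega=0$ and $\mu^2=m^2+\mathbf a'^2\theta^2/12$, so the integrals over $\theta$ in (8) are Airy integrals. Per unit phase,
$$Q_0=2\pi^2{\rm Ai}_1(\zeta),\qquad Q_\pm+\Big(m^2+\frac\alpha\beta\Big)Q_0=-4\pi^2\Big(\frac{z\varkappa}{x}\Big)^{2/3}{\rm Ai}'(\zeta),$$
$$\zeta=\Big(\frac{x}{z\varkappa}\Big)^{2/3}\Big(m^2+\frac{\tau z}{x^2}\Big),\qquad{\rm Ai}_1(\zeta)=\int_\zeta^\infty{\rm Ai}(t)\,dt .$$
The rate per unit time is $W=(b/2p_0)\,dP_1/d\varphi$, which gives
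$$p_0W=-\frac{g^2}{8\pi}\int d\tau\,\rho\int_0^1dx\Big\{2g_h^2\frac{1+z^2}{z}\Big(\frac{z\varkappa}x\Big)^{2/3}{\rm Ai}'(\zeta)+\big[g_h^2\tau+m^2\big(2g_+g_-+z(g_h^2-g_{-h}^2)\big)\big]{\rm Ai}_1(\zeta)\Big\}.\tag{16}$$

For $\chi\ge2$, setting $m=0$ at fixed $\varkappa$ changes (16) by only $O(m^2\ln^2\chi)$. To see this, write $\zeta=\zeta_0+\eta$, with
$$\zeta_0=\tau\varkappa^{-2/3}z^{1/3}x^{-4/3},\qquad\eta=(x/z\chi)^{2/3}.$$
Dropping $\eta$ changes ${\rm Ai}'$ and ${\rm Ai}_1$ by $O(e^{-\zeta_0}\min(\eta,1))$. Their coefficients are $O(m^2(1+\zeta_0)/z\eta)$, apart from the explicit $m^2$ term. The integral over $\tau$ supplies a factor $O(1+\ln(\chi/z))$. The total change is then bounded by a constant times
$$m^2\int_0^1dx\,\Big[1+\frac{\min(1,1/\eta)}{z}\Big]\Big(1+\ln\frac\chi z\Big)\lesssim m^2\ln^2\chi .$$

At $m=0$,
$$p_0W=\frac{g^2g_h^2}{8\pi}\varkappa^{2/3}\int d\tau\,\rho(\tau)\,G\Big(\frac{\tau}{\varkappa^{2/3}}\Big),\qquad G(t)=-t\int_0^1dx\Big[\frac{2(1+z^2)}{x^2\zeta_0}{\rm Ai}'(\zeta_0)+{\rm Ai}_1(\zeta_0)\Big],\tag{17}$$
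where $\zeta_0=tz^{1/3}x^{-4/3}$.

The Mellin transform $\tilde G(\nu)=\int_0^\infty t^{\nu-1}G\,dt$ can be found in closed form. The required Airy integrals are
$$-\int_0^\infty\zeta^{\nu-1}{\rm Ai}'\,d\zeta=\frac{\nu+1}{\nu}\int_0^\infty\zeta^\nu{\rm Ai}_1\,d\zeta=\frac{\Gamma(\nu)}{3^{(\nu+1)/3}\,\Gamma\big(\frac{\nu+1}3\big)} .$$
Put $\nu_1=(4\nu+1)/3$ and $\nu_2=(2-\nu)/3$, so that $\nu_1+\nu_2=\nu+1$. Using $1+z^2=x^2+2z$, the remaining integral over $x$ is a sum of two beta functions:
$$4\,{\rm B}(\nu_1,\nu_2+1)+\frac{\nu+2}{\nu+1}\,{\rm B}(\nu_1+2,\nu_2)=\frac{4(\nu+7)}{9}\,\frac{\Gamma(\nu_1)\Gamma(\nu_2)}{\Gamma(\nu+2)} .$$
Hence, for $0<{\rm Re}\,\nu<2$,
$$\tilde G(\nu)=\frac{4(\nu+7)}{9\nu(\nu+1)}\;\frac{\Gamma\big(\frac{4\nu+1}3\big)\Gamma\big(\frac{2-\nu}3\big)}{3^{(\nu+1)/3}\,\Gamma\big(\frac{\nu+1}3\big)} .\tag{18}$$

With $\tilde f(\nu)=\int f(\tau)\,\tau^{-\nu-1}d\tau$ and $g^4=32G_F^2M_Z^4$, the rate for all $\chi\ge2$ is
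$$p_0W=\frac{G_F^2M_Z^4g_h^2}{48\pi^3}\,\varkappa^{2/3}\int_{1-i\infty}^{1+i\infty}\frac{d\nu}{2\pi i}\,\tilde G(\nu)\tilde f(\nu)\,\varkappa^{2\nu/3}+O(m^2\ln^2\chi).\tag{19}$$

The function $\tilde G$ decreases exponentially along vertical lines. The function $\tilde f$ continues to ${\rm Re}\,\nu>-1$ as $M^{-2\nu}/\nu+\int_{M^2}^\infty(f-1)\tau^{-\nu-1}d\tau$. Near its only pole there,
$$\tilde f(\nu)=\frac1\nu-\ln\Lambda^2+O(\nu),\qquad\ln\Lambda^2=\ln M^2-\int_{M^2}^\infty(f-1)\frac{d\tau}{\tau}.$$

## 4. Limiting cases and discussion

**a) The crossed field.** For $\varkappa\ll M^3$, move the contour in (19) to the right. The first poles are at $\nu=2$ and $\nu=5$, and
$$p_0W=\frac{G_F^2M_Z^4g_h^2}{36\pi^3}\,\tilde f(2)\,\varkappa^2\Big[1+O\Big(\frac{\varkappa^2}{M^6}\Big)\Big]+O(m^2\ln^2\chi).\tag{20}$$
The first term dominates when $\chi/\ln\chi\gg M^2/m^2$. This is the $\chi^2$ law of [3]. For $M_H\gg M_Z$ one has $\tilde f(2)=1/(20M_H^4)$, and the spin-averaged coefficient is half of the one printed there.

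The law (20) ends at $\chi\sim(M/m)^3$. For $\varkappa\gg M^3$, move the contour to ${\rm Re}\,\nu=-3/4$, past the double pole at $0$ and the simple pole at $-1/4$:
$$p_0W=\frac{G_F^2M_Z^4g_h^2}{48\pi^3}\varkappa^{2/3}\Big\{\frac{28\,\Gamma(\frac23)}{3^{7/3}}\Big[\ln\frac{\varkappa^{2/3}}{\Lambda^2}-C\Big]-\frac{12\,\Gamma(\frac34)}{3^{1/4}\Gamma(\frac14)}\frac{\tilde f(-\frac14)}{\varkappa^{1/6}}+O\Big(\frac{M^{3/2}}{\varkappa^{1/2}}\Big)\Big\}+O(m^2\ln^2\chi),\tag{21}$$
$$C=\frac67+\frac23\gamma_E+\frac{2\pi}{3\sqrt3}+\frac43\ln3\simeq3.92 ,$$
where $\gamma_E$ is Euler's constant. The limiting growth is therefore $\chi^{2/3}\ln\chi$. As a check, the value $G(0)=28\,\Gamma(\frac23)/3^{7/3}$ reproduces the known strong-field rate of photon emission [5].

**b) High energy in a fixed pulse.** Set $m=1$ again, and introduce the spectra of photons of helicity $\pm$ in the wave,
$$I_\pm(\omega)=\Big|\int a_\pm e^{i\omega\varphi}d\varphi\Big|^2,\qquad\omega>0 .$$
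Keeping the terms of (10) linear in $\mathbf a$ and averaging over $\vartheta$ gives the parts of $Q_j$ that are quadratic in the field:
$$Q^{(2)}_h=\pi\int_{\omega_0}^\infty d\omega\Big[\Big(1-\frac{\omega_0}\omega\Big)^2I_h+\frac{\omega_0^2}{\omega^2}I_{-h}\Big],\qquad Q_0^{(2)}=\pi\beta\int_{\omega_0}^\infty d\omega\,\frac{\omega-\omega_0}{\omega^2}(I_++I_-).\tag{22}$$

The terms of (7) that are singular at $z\to0$ combine into $g_h^2Q/z$, where $Q=Q_h+Q_0$. Define $Q(\alpha,0)=Q_h(\alpha,0)$ as $Q_h^{(2)}$ at $\beta=0$. In particular, $Q(0,0)=\pi\int I_h\,d\omega$.

Two continuity estimates follow from (10). First, at fixed $\omega$ and $\vartheta$, the integrand of $B_h$ differs from its value at $\beta=0$ by $O(\sqrt{\beta/\omega}+\sqrt{\beta\omega})$, up to a constant phase. Second, at fixed $\mathbf q$ and $\beta$, setting $\alpha=0$ changes the integrands of $B_h$ and $B_0$ by $O(\alpha/\omega+\alpha)$. Integrating over $\omega$ with the help of (9) and (11), one finds
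$$|Q(\alpha,\beta)-Q(\alpha,0)|\lesssim\beta^{1/2},\qquad|Q(\alpha,\beta)-Q(0,\beta)|\lesssim\alpha^{1/2},\tag{23}$$
and likewise for $Q_\pm$.

Let $1_\alpha$ and $1_\beta$ be the indicator functions of $\alpha<1$ and $\beta<1$. Write
$$Q=Q(0,0)\,1_\alpha1_\beta+R_1(\alpha)\,1_\beta+1_\alpha R_2(\beta)+R_3,$$
$$R_1=Q(\alpha,0)-Q(0,0)1_\alpha,\qquad R_2=Q(0,\beta)-Q(0,0)1_\beta .$$
By (11) and (23), $|R_{1,2}(t)|\lesssim\min(t,1/t)^{1/2}$ and $|R_3|\lesssim[\min(\alpha,1/\alpha)\min(\beta,1/\beta)]^{1/4}$.

The measure is $dx/z=d\beta/(\beta+1/b)$ and $d\tau/\tau=d\alpha/\alpha$, so $R_3$ contributes $O(1)$. Put $L_\Lambda=\ln(b/\Lambda^2)$. Since $|f-1|\lesssim\min(1,M^2/\tau)$, up to errors $O((M^2/xb)^{1/2})$,
$$\int f\,1_\alpha\frac{d\tau}\tau=L_\Lambda+\ln x,\qquad\int fR_1\frac{d\tau}{\tau}=\int_0^\infty R_1\frac{d\alpha}\alpha .$$
Integration over $x$ then gives
$$\int\frac{d\tau}{\tau}f\int\frac{dx}{z}Q=Q(0,0)\,LL_\Lambda+L\int_0^\infty R_1\frac{d\alpha}\alpha+L_\Lambda\int_0^\infty R_2\frac{d\beta}\beta+O\Big(1+\frac{LM}{\sqrt b}\Big).\tag{24}$$

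The first coefficient follows from (22):
$$\int_0^\infty R_1\frac{d\alpha}{\alpha}=\pi\int_0^\infty d\omega\,\big[(\ln\omega-\tfrac32)I_h+\tfrac12I_{-h}\big].$$

The second coefficient involves all orders in the field. At $\alpha=0$, $Q$ equals the right-hand side of (8), and its quadratic part is obtained by putting $\mu=1$ there. The difference is integrated over $\beta$ by Frullani's formulas:
$$\int_0^\infty\frac{d\beta}\beta\big[\sin\beta\theta\mu^2-\sin\beta\theta\big]=0,\qquad\int_0^\infty\frac{d\beta}\beta\big[\cos\beta\theta\mu^2-\cos\beta\theta\big]=-\ln\mu^2 .$$

The interchange of integrations is justified by dominated convergence. Over any interval of $\beta$, each of these integrals is bounded by $2\ln\mu^2$, and $\ln\mu^2=O(1/|\theta|)$ at large $\theta$. Moreover, both numerators in (8) vanish unless $\varphi$ or $\varphi'$ lies in the pulse.

Thus the nonlinear corrections to the parity-even part cancel identically. Adding the quadratic part from (22), one obtains
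$$\int_0^\infty R_2\frac{d\beta}{\beta}=\pi\int_0^\infty d\omega\,\big[(\ln\omega-1)I_h+I_{-h}\big]+\pi h\,\mathcal N,\qquad\mathcal N=\iint\frac{d\varphi\,d\varphi'}{\theta}\,\Omega\,\ln\frac{\mu^2}{m^2}.\tag{25}$$

In the same way, the term $zQ_{-h}$ in (7) contributes $\frac\pi2L_\Lambda\int I_{-h}\,d\omega+O(1)$. The other terms contribute $O(1)$, because (11) implies $Q_0\lesssim\beta^{1/2}(1+\alpha)^{-N}$ and $\alpha Q_0/\beta\lesssim\alpha^{1/2}(1+\alpha)^{-N}$.

Together with (15), this gives the complete tree-level probability:
$$P=\frac{G_F^2M_Z^4g_h^2}{48\pi^4\,b}\Big\{\int_0^\infty d\omega\,I_h\big[LL_\Lambda+(\ln\omega-\tfrac32)L+(\ln\omega-1)L_\Lambda\big]$$
$$+\frac{L+3L_\Lambda}{2}\int_0^\infty d\omega\,I_{-h}+h\,\mathcal N L_\Lambda+m^2\,O\Big(1+\frac{LM}{\sqrt b}+yL^{5/2}+y^2L^3\Big)\Big\}.\tag{26}$$
For the electron, $yL^{5/2}<1$ as long as $L<180$.

For a linearly polarized pulse $\Omega=0$, so both logarithmic terms are exactly quadratic in the field, however intense it is. For other polarizations $\mathcal N$ need not vanish. Take, for example, a monochromatic wave of helicity $\pm$, with $a_\pm=m\xi e^{-i\varphi}$. Putting $\theta=2t$ in (25) and integrating by parts gives, per unit phase,
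$$\mathcal N=\mp m^2\xi^2\int_{-\infty}^\infty dt\int_0^{(\sin t/t)^2}dt'\,\ln[1+\xi^2(1-t')].$$

**c) Photoproduction.** The first diagram of (1), taken alone, would give $\rho_0\to y^2/(16\pi^2v^2)$ at large $\tau$. The integral over $\tau$ in (12) would then cancel the factor $1/b$, leaving a cross section proportional to $\alpha_{\rm em}G_F^2m^2\ln s$. This is the growing term found in [3], and it is removed by the cancellation that leads to (3).

For a weak wave of amplitude $\xi$, the functions $r$, $d_j$ and $t_j$ are $O(\xi)$, so the constant in the bound (15) on $P$ is $O(\xi^2)$. Hence the complete tree-level cross section of $e+\gamma\to e+Z+H$, averaged over the spectrum of any fixed pulse, is $O(b^{-1}\ln^3b)$. It cannot grow with energy.

The term of leading order in $y$ follows from (7) and (22). An unpolarized wave carries $\omega I\,d\omega/(4\pi^2\alpha_{\rm em})$ photons per unit area, where $I=I_+=I_-$. Put $s=\omega b$ and $t=\tau/s$. Up to power corrections in $m$, the integral over $x$ is
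$$\int_{m^2/(s-\tau)}^{1-t}\frac{dz}{z}\Big[1+z^2-2t(1-z-t)+\frac{2tm^2}{zs}\Big].$$
Using $\sigma_{ee}(\tau)=\frac\pi2g^2(g_+^2+g_-^2)\rho(\tau)$ for the cross section of $e^+e^-\to ZH$, one obtains
$$\sigma_{e\gamma}(s)=\frac{\alpha_{\rm em}}{2\pi s}\int_{M^2}^sd\tau\,\sigma_{ee}(\tau)\Big[(1-2t+2t^2)\ln\frac{s(1-t)^2}{m^2}+\frac{(1-t)(1+7t)}{2}\Big].\tag{27}$$
The square bracket is the known kernel of $e\gamma\to eZ$ [12], which checks the calculation. For $s\gg M^2$, with $b$ replaced by $s$ in the logarithms,
$$\frac{\sigma_{e\gamma}}{\sigma_{ee}}=\frac{\alpha_{\rm em}}{2\pi}\Big[\big(L+\tfrac12\big)L_\Lambda-L+\frac94-\frac{\pi^2}3+o(1)\Big],$$
in agreement with (26).

The bracket in (27) is at most $L+8/7$. Also, $\Delta\le(\tau-M_Z^2)^2$ implies
$$\int_{M^2}^sf\,\frac{d\tau}{\tau}\le\ln\frac s{M^2}+\frac{12M_Z^2}{M^2-M_Z^2}.$$
At $\sqrt s=2$ TeV these two bounds are about $31.5$ and $7.04$, while $f(s)>1$. Therefore $\sigma_{e\gamma}/\sigma_{ee}<0.26$ at this energy, in place of the ratio above $10$ given in [3].

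All the results refer to tree level and to stable final bosons. The constants in (15) and (26) depend on the pulse, and the power $L^3$ is an upper bound that I have not shown to be attained. Equations (16)–(21) give only the term of leading order in $y$, since in a field of unlimited extent cascade emission through the Yukawa vertex does not define a constant rate.

Within these limits, the probability of $e\to e+Z+H$ decreases at high energy in every finite pulse with no net impulse, while the leading rate in a crossed field grows as $\chi^{2/3}\ln\chi$.
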